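# A short proof of the Maximal Brill–Noether Loci theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auel, Haburcak and Knutsen proved that, with three exceptions, every expected maximal Brill–Noether locus in $\mathcal M_g$ contains a curve lying in no other Brill–Noether locus. We give a short proof that uses only textbook facts about K3 surfaces. The same argument proves their general theorem on curves on K3 surfaces of Picard rank two, under a weaker hypothesis.

## 1. Introduction

We work over $\mathbb C$ and fix $g\ge 3$. Let $\mathcal M^r_{g,d}\subset\mathcal M_g$ be the closed locus of curves carrying a $g^r_d$, where $r\geq 1$. By Serre duality we always assume $d\le g-1$. Throughout, we put
$$s=g-d+r-1,\qquad\text{so that}\qquad 1\le r\le s,\qquad \rho(g,r,d)=g-(r+1)(s+1).$$
We define $s'$ from $(r',d')$ in the same way.

If $\rho(g,r,d)<0$, then $\mathcal M^r_{g,d}$ is called a *Brill–Noether locus*. There are *trivial containments* $\mathcal M^r_{g,d}\subset\mathcal M^r_{g,d+1}$, which lowers $s$ by one, and $\mathcal M^r_{g,d}\subset\mathcal M^{r-1}_{g,d-1}$, which lowers $r$ by one. A Brill–Noether locus is *expected maximal* if both of these larger loci have $\rho\ge0$. Since $r\le s$, this means
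$$(r+1)s\le g<(r+1)(s+1).\tag{1}$$

**Theorem 1** (Auel–Haburcak–Knutsen [AHK, Theorem 1]). *Let $\mathcal M^r_{g,d}$ be expected maximal, with $(g,r,d)\ne(7,2,6),(8,1,4),(9,2,7)$. Then $\mathcal M^r_{g,d}$ has a component whose general curve carries no $g^{r'}_{d'}$ with $d'\le g-1$, $\rho(g,r',d')<0$ and $(r',d')\neq(r,d)$.*

*In particular, for $g\ne7,8,9$ the expected maximal loci are all distinct, and they are exactly the Brill–Noether loci that are maximal under containment.*

### Previous work

The second assertion was conjectured by Auel and Haburcak [AH]. They proposed to attack it with K3 surfaces of Picard rank two, and recorded that the three exceptions do occur. Partial results are due to them and to Eisenbud–Harris, Farkas, Lelli-Chiesa, Choi–Kim–Kim, Auel–Haburcak–Larson, Bud, Bud–Haburcak and Teixidor i Bigas. Together these covered $g\le23$ and infinitely many other genera; see [AHK, §1.1] and the survey [V] for references. To my knowledge, [AHK] contains the only previous complete proof.

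### What is new

The contribution of this paper is the proof, given in §§2–4. It uses the same K3 surfaces as [AH, AHK], together with Lazarsfeld's idea of splitting a sheaf by an endomorphism [L]. It replaces each of the three technical stages of [AHK].

1. **Sheaves.** In [AHK, §2] the pieces of a Lazarsfeld–Mukai bundle are analysed through auxiliary linear series on possibly singular curves, with separate cases for $(-2)$-curves and elliptic pencils. We use one induction, valid on every K3 surface (Proposition 2).
2. **The lattice.** In [AHK, §3] decompositions of the polarization are found by estimating lattice points in regions bounded by lines and a hyperbola. We only need classes of non-negative square, and a few lines of convexity suffice (Lemma 3).
3. **Numerics.** In [AHK, §§4–5] the loci are compared in pairs, by a case analysis with ceiling functions. We bound the product $h^0h^1$ instead. The inequality $(x-2)(y-2)\ge0$ then excludes all other series at once and produces the list of exceptions (Lemma 5).

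In [AHK], Theorem 1 is deduced from a more general statement, their Theorem 5.1. In §5 we prove that statement too, replacing its nonlinear hypothesis by a weaker linear one.

Our Proposition 4 is a form of the "only if" half of [AHK, Theorem 2.5]. Proposition 2 is a variant of the decomposition that Shatova [Sh] obtains from harmonic filtrations; see also [Ha]. We count sections rather than Euler characteristics, which makes all the integers in it positive. Its last step uses a device found in [AHK, Lemma 2.4] and [Sh]. No result of these papers is assumed.

### Standard facts

Let $S$ be a projective K3 surface. We use Riemann–Roch, Serre duality, adjunction, Bertini's theorem and the following three facts.

- **(K1)** For a coherent sheaf $F$ on $S$ we have
$$2\dim\operatorname{End}F\ \ge\ \chi(F,F)=2\operatorname{rk}F\,\bigl(\chi(F)-\operatorname{rk}F\bigr)-c_1(F)^2.$$
See [Hu, Ch. 9].
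- **(K2)** Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface [M, Cor. 2.9]. The identification can be chosen so that a given class of positive square is nef [Hu, Ch. 8].
- **(K3)** A nef class $D$ is base point free unless $D=mE+\Gamma$, where $m=\frac12D^2+1\ge2$ and $E,\Gamma$ are irreducible curves with $E^2=0$, $\Gamma^2=-2$, $E\cdot\Gamma=1$. See [SD] and [Hu, Ch. 2].

## 2. Line bundles on a curve on a K3 surface

For a divisor class $D$ put $\gamma(D)=\frac12D^2+1$.

**Proposition 2.** *Let $C$ be a smooth irreducible curve of genus at least $2$ on a projective K3 surface $S$. Let $A$ be a line bundle on $C$ with $h^0(A),h^1(A)>0$. Then there are nonzero effective divisors $D_1,\dots,D_k$ and positive integers $p_i,q_i$ such that*
$$C\sim\sum D_i,\qquad p_iq_i\le\gamma(D_i),\qquad h^0(A)\le\sum p_i,\qquad h^1(A)\le\sum q_i .$$

*Proof.* Call a coherent sheaf $F\neq0$ on $S$ *admissible* if it is torsion free, globally generated, and $\operatorname{Hom}(F,\mathcal O_S)=0$. The last condition is equivalent to $H^2(F)=0$. Put
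$$p(F)=\operatorname{rk}F+h^1(F),\qquad q(F)=h^0(F)-\operatorname{rk}F .$$
Both numbers are positive, because $F$ is globally generated and not trivial. The class $c_1(F)$ is effective and nonzero. Indeed, the determinant of $\operatorname{rk}F$ generically independent sections of the bundle $F^{\vee\vee}$ must vanish somewhere, since $F^{\vee\vee}$ is not trivial.

**Step 1: splitting.** *If $F$ is admissible and $p(F)q(F)>\gamma(c_1(F))$, then there are admissible sheaves $F_1,F_2$ such that $c_1(F)-c_1(F_1)-c_1(F_2)$ is effective or zero, and*
$$p(F)\le p(F_1)+p(F_2),\qquad q(F)\le q(F_1)+q(F_2).$$

If $H^1(F)\ne0$, Serre duality gives an extension $0\to\mathcal O_S\to F'\to F\to0$ whose connecting map $H^1(F)\to H^2(\mathcal O_S)=\mathbb C$ is onto. Since $H^1(\mathcal O_S)=0$, the sheaf $F'$ is admissible, with $h^0(F')=h^0(F)+1$ and $h^1(F')=h^1(F)-1$. So $F'$ has the same $p$, $q$ and $c_1$ as $F$. Repeating this, we may assume $H^1(F)=0$.

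Now (K1) gives $2\dim\operatorname{End}F\ge2p(F)q(F)-c_1(F)^2>2$. Take a non-scalar endomorphism and subtract a root of its minimal polynomial. This gives an endomorphism $\varphi$ with nonzero kernel and nonzero image, so $0<\operatorname{rk}\varphi(F)<\operatorname{rk}F$.

Let $N\subset F$ be the saturation of $\varphi(F)$. Let $F_1\subset N$ be the subsheaf generated by $H^0(N)$, and let $F_2=F/N$. The sheaves $\varphi(F)$ and $F_2$ are admissible, being nonzero torsion-free quotients of $F$. The sheaf $F_1$ contains $\varphi(F)$ and has the same rank, so it has no nonzero map to $\mathcal O_S$ and is admissible too.

The class $c_1(F)-c_1(F_1)-c_1(F_2)=c_1(N/F_1)$ is effective or zero, as $N/F_1$ is torsion. The two inequalities follow from
$$p(F)=\operatorname{rk}F=\operatorname{rk}F_1+\operatorname{rk}F_2,\qquad h^0(F)\le h^0(N)+h^0(F_2)=h^0(F_1)+h^0(F_2).$$

**Step 2: iteration.** Let $Z$ be the sum of a divisor in $|A|$ and the base divisor of $|\omega_C\otimes A^{-1}|$. Then $\omega_C(-Z)$ is globally generated, with $h^0(\omega_C(-Z))=h^1(A)$ and $h^1(\omega_C(-Z))\ge h^0(A)$. Let $F=\mathcal I_{Z/S}(C)$. We have $\operatorname{Hom}(F,\mathcal O_S)=H^0(\mathcal O_S(-C))=0$. The sequence
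$$0\to\mathcal O_S\to F\to\omega_C(-Z)\to0$$
therefore shows that $F$ is admissible, with $p(F)\ge h^0(A)$ and $q(F)=h^1(A)$.

Apply Step 1 to $F$, then to the resulting sheaves, for as long as possible. The process stops, because the number of sheaves is at most the degree of $C$ with respect to an ample class. Taking $c_1$, $p$ and $q$ of the final sheaves gives everything we want, except that $C\sim\sum D_i+T$ with $T$ effective and possibly nonzero.

**Step 3: removing $T$.** Suppose $T\ne0$. If $T^2\ge0$, add $T$ to the list with $p=q=1$. Otherwise some component $\Gamma$ of $T$ has $\Gamma\cdot T<0$. Since $C$ is nef, $\Gamma\cdot D_i\ge1$ for some $i$. Since $\Gamma^2\ge-2$, we get $\gamma(D_i+\Gamma)\ge\gamma(D_i)$. Move $\Gamma$ from $T$ to $D_i$, and conclude by induction on the degree of $T$. ∎

## 3. The surface

In this section $1\le r\le s$ and $d=g-1+r-s$ as before, and we assume only that
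$$g\ge2r+2s-2,\qquad 2g\ge6r+3s-6.\tag{2}$$
Let $\Lambda=\mathbb ZL\oplus\mathbb ZM$ be the even lattice with
$$L^2=2r-2,\qquad M^2=2s-2,\qquad L\cdot M=g+1-r-s .$$
Put $H=L+M$ and $\delta=M-L$. Then $H^2=2g-2$ and $H\cdot M\ge H\cdot L=d>0$. Condition (2) says exactly that
$$\delta^2=2(2r+2s-3-g)<0,\qquad (L-\delta)^2=2(6r+3s-7-2g)<0 .$$
In particular $\Lambda$ has signature $(1,1)$. Hence the cone
$$P=\{D\in\Lambda\otimes\mathbb R:\ D^2\ge0,\ D\cdot H>0\}$$
is convex, and every nonzero class of non-negative square lies in $P$ or $-P$. Note that $L,M\in P$.

**Lemma 3.** *The only way to write $H$ as a sum of two or more elements of $P\cap\Lambda$ is $H=L+M$.*

*Proof.* Let $\ell$ be the linear form with $\ell(L)=\ell(M)=1$. Its kernel $\mathbb R\delta$ misses the convex set $P$, so $\ell>0$ on $P$. Since $\ell(H)=2$, there are exactly two summands, each with $\ell=1$. They are $L-j\delta$ and $M+j\delta$ for some integer $j$. Exchanging them replaces $j$ by $-1-j$, so we may assume $j\ge0$. If $j\ge1$, then $L-\delta$ lies on the segment from $L$ to $L-j\delta$, hence in $P$. This contradicts $(L-\delta)^2<0$. ∎

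Let $S$ be any K3 surface with $\operatorname{Pic}S=\Lambda$ and $H$ nef. Such a surface exists by (K2). Every nonzero effective class of non-negative square on $S$ lies in $P$.

**Proposition 4.** *The system $|H|$ contains smooth irreducible curves. Every such curve $C$ has genus $g$ and carries a $g^r_d$. If $A$ is a line bundle on $C$ with $h^0(A)h^1(A)>g$, then there are positive integers $p_1,q_1,p_2,q_2$ with*
$$p_1q_1\le r,\qquad p_2q_2\le s,\qquad h^0(A)\le p_1+p_2,\qquad h^1(A)\le q_1+q_2 .$$

*Proof.* If $|H|$ had a base point, (K3) would write $H=E+\dots+E+(E+\Gamma)$ as a sum of $g\ge3$ nonzero effective classes of square zero. This contradicts Lemma 3. So Bertini's theorem gives smooth irreducible curves $C\in|H|$, and they have genus $g$.

By Riemann–Roch, $h^0(S,L)\ge r+1$. Also $h^0(S,L-H)=h^0(S,-M)=0$. So the line bundle $L|_C$, of degree $d$, has at least $r+1$ independent sections.

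Finally, apply Proposition 2 to $A$. Since $\gamma(D_i)\ge p_iq_i\ge1$, each $D_i$ lies in $P$. We cannot have $k=1$, because $h^0(A)h^1(A)>g=\gamma(H)$. By Lemma 3 the $D_i$ are $L$ and $M$, and $\gamma(L)=r$, $\gamma(M)=s$. ∎

## 4. Proof of Theorem 1

**Lemma 5.** *Assume (2), and let $C$ be as in Proposition 4. If $C$ carries a $g^{r'}_{d'}$ with $d'\le g-1$ and $\rho(g,r',d')<0$, then one of the following holds:*

- *(a) $r'\le r$ and $s'\le s$;*
- *(b) $rs\ge4$ and $2g+2\le(r+2)(s+2)$.*

*Proof.* The underlying line bundle has $h^0\ge r'+1$ and $h^1\ge s'+1$, and $(r'+1)(s'+1)>g$. Take $p_i,q_i$ from Proposition 4. Put $x=p_1q_2$ and $y=p_2q_1$, so that $xy\le rs$.

If $y=1$, then $r'\le p_1\le r$ and $s'\le q_2\le s$. If $x=1$, then $r'\le s'\le q_1\le r\le s$. In both cases (a) holds.

Otherwise $x,y\ge2$. Then $rs\ge4$, and $(x-2)(y-2)\ge0$ gives $2(x+y)\le rs+4$. Therefore
$$2g+2\le2(p_1+p_2)(q_1+q_2)\le2(r+s+x+y)\le(r+2)(s+2).\qquad∎$$

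*Proof of Theorem 1.* Assume (1). Then (2) holds, because
$$g-(2r+2s-2)\ge(r-1)(s-2),\qquad 2g-(6r+3s-6)\ge(2r-1)(s-3)+3,$$
and both right-hand sides are non-negative for $1\le r\le s$. Let $C\in\mathcal M^r_{g,d}$ be a curve from Proposition 4. Suppose it carries a $g^{r'}_{d'}$ with $d'\le g-1$, $\rho(g,r',d')<0$ and $(r',d')\ne(r,d)$.

Case (a) of Lemma 5 is impossible, since it would give
$$(r'+1)(s'+1)\le\max\{r(s+1),\,(r+1)s\}\le g .$$
So (b) holds. Together with (1), it gives
$$2(r+1)s\le2g\le(r+2)(s+2)-2,\tag{3}$$
and hence $r(s-2)\le2$. Since $rs\ge4$ and $r\le s$, the pair $(r,s)$ is $(2,2)$, $(1,4)$ or $(2,3)$. Then (3) leaves only
$$(g,r,d)=(6,2,5),\ (7,2,6),\ (8,1,4),\ (9,2,7).$$

The last three triples are excluded by hypothesis. For $(6,2,5)$ we take $C$ to be a smooth plane quintic instead. A $g^{r'}_{d'}$ as above has $s'\ge3$, that is, $d'-r'\le2$. It therefore yields a pencil of degree at most $3$. No such pencil exists, by Riemann–Roch: the canonical series of $C$ is cut out by conics, and every divisor of degree at most $3$ imposes independent conditions on conics.

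Thus $\mathcal M^r_{g,d}$ contains a curve $C$ lying in no other Brill–Noether locus. The other nonempty loci are closed and finite in number. So any component of $\mathcal M^r_{g,d}$ through $C$ has the required property.

For the last assertion, it remains to see that every Brill–Noether locus lies in an expected maximal one. As long as $(r+1)s>g$, apply a trivial containment: lower $s$ if $s>r$, and lower $r$ if $s=r$. This preserves $\rho<0$ and $1\le r\le s$, and it ends at a pair satisfying (1). ∎

## 5. Non-maximal loci

This section is not needed for Theorem 1. We first record a by-product, which bears on [AHK, Question 1].

**Corollary 6.** *Let $r\ge2$ and $0<-\rho(g,r,d)<rs/2$. Then $\mathcal M^r_{g,d}$ contains a curve on which every $g^{r'}_{d'}$ with $d'\le g-1$ and $\rho(g,r',d')<0$ has $r'\le r$ and $s'\le s$. That is, the curve lies only in the Brill–Noether loci forced by trivial containments.*

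*Proof.* The hypothesis gives $2g\ge rs+2r+2s+3$, which rules out case (b) of Lemma 5. It also gives (2). Indeed, the right-hand side exceeds $2(2r+2s-2)$ by $(r-2)(s-2)+3>0$, and it exceeds $6r+3s-6$ by $(r-1)(s-4)+5>0$. ∎

To recover [AHK, Theorem 5.1] we need one more standard fact; see [SD] and [K, Theorem 1.1].

- **(K4)** A primitive nef class $D$ has $h^1(D)=0$. If moreover $D^2\ge4$, then $D$ is very ample unless some class $B$ has $(B^2,\,B\cdot D)=(0,1)$, $(0,2)$ or $(-2,0)$.

**Theorem 7.** *Assume (2), with the first inequality strict if $r\ge2$. Let $S$ be any K3 surface with $\operatorname{Pic}S=\Lambda$ and $H$ nef. Then $|H|$ contains smooth irreducible curves, and every such curve $C$ has genus $g$ and the following properties.*

*(i) The series $|\mathcal O_C(L)|$ is a complete base point free $g^r_d$. It is very ample if $r\ge3$.*

*(ii) The curve $C$ carries no $g^{r'}_{d'}$ with $r'\ge1$, $d'\le g-1$, $\rho(g,r',d')<0$ and*
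$$g-d'+r'>\frac rm+\frac s{r'+1-m},\qquad\text{where } m=\min\{r,r'\}.\tag{4}$$

*Proof.* Existence and genus are part of Proposition 4. Note that $\delta^2\le-4$ if $r\ge2$, by hypothesis. The same holds if $r=s=1$, since $g\ge3$.

(i) We first show that the effective classes $L$ and $M$ are nef. Let $\{D,D'\}=\{L,M\}$, and suppose an irreducible curve $\Gamma$ has $D\cdot\Gamma<0$. Then $\Gamma^2=-2$, and $D'\cdot\Gamma>0$ because $H$ is nef. Hence $(D-\Gamma)^2\ge D^2$ and $(D'+\Gamma)^2\ge D'^2$. These two classes meet $D$ and $D'$ positively, respectively, so they lie in $P$. Lemma 3 forces $D-\Gamma=D'$ and $D'+\Gamma=D$. This gives $r=s$ and $\delta^2=-2$, a contradiction.

By (K4), $h^1(L)=0$ and $h^1(-M)=h^1(M)=0$. So $H^0(C,L|_C)=H^0(S,L)$ has dimension $r+1$. If $r=1$, then $L$ is base point free by (K3).

Let $r\ge2$. Since $L,\delta$ is a basis of $\Lambda$, comparing discriminants shows that every class $B$ independent of $L$ satisfies
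$$(B\cdot L)^2-B^2L^2\ \ge\ (\delta\cdot L)^2-\delta^2L^2\ \ge\ 4L^2\ \ge\ 8 .$$
This excludes $(B^2,\,B\cdot L)=(0,1)$, $(0,2)$ and $(-2,0)$. So $L$ is base point free by (K3), and very ample for $r\ge3$ by (K4).

(ii) Suppose such a series exists. Put $p=r'+1$ and $q=g-d'+r'$, so that $q\ge p\ge2$. Take $p_i,q_i$ from Proposition 4, and lower the $p_i$, keeping them positive, until $p_1+p_2=p$. Then $1\le p_1\le m$ and
$$q\le f(p_1),\qquad\text{where } f(t)=\frac rt+\frac s{p-t}.$$
The function $f$ is convex on $[1,m]$, and (4) says $q>f(m)$. To reach a contradiction it is enough to show $q>f(1)$.

If $r'\le r$, this follows from $f(m)-f(1)=(s-r)(1-1/r')\ge0$. If $r'>r$, then (4) gives
$$s<(q-1)(p-r)=(q-r)(p-1)-(r-1)(q-p)\le(q-r)(p-1),$$
which again says $q>f(1)$. ∎

**Comparison with [AHK, Theorem 5.1].** That theorem has the same conclusions, with (4) written out in the two cases $r'\le r$ and $r'>r$. In terms of $d$, the hypotheses of Theorem 7 are
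$$2d\ge g+4r-3\ \text{ if } r\ge2,\qquad 2d\ge g\ \text{ if } r=1,\qquad 3d\ge g+9r-9 .$$
The first two are also assumed in [AHK]. In place of the third, [AHK] assumes
$$(r-1)(3g-4)^2<2d^2(g-2).$$
Their hypotheses imply ours. Indeed, $(3g-4)^2>9(g-1)(g-2)$ and $\frac{g-1}2\le d\le g-1$, so
$$9(r-1)(g-1)<2d^2\le(g-1)(3d-g+1),$$
which gives $3d\ge g+9r-9$. The converse fails, for example at $(g,r,d)=(54,10,46)$. So Theorem 7 contains [AHK, Theorem 5.1].
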